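\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\DeclareMathOperator{\tr}{tr}

\title{Regular graphs with no eigenvalues near a prescribed set of dimension less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koll\'ar and Sarnak proved that each point of $[-3,3)$ lies in a spectral gap of an infinite family of cubic graphs. We show that infinitely many prescribed points can be gapped at once, in every degree, and by expanders. Let $d\geq3$ and let $F\subseteq[-d,d)$ be a compact set of Hausdorff dimension less than one that has dimension zero near the integers. Then there is an infinite family of $d$-regular expanders with no eigenvalues in a fixed neighbourhood of $F$. This covers every finite or countable compact set, and the bound on the dimension is best possible. The graphs are encoded by words in a finite alphabet, and a suitable word is found using products of random matrices. No computer search is needed.
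\end{abstract}

\section{Introduction}

An open set $\mathcal I\subseteq\R$ is a \emph{spectral gap set} for degree $d$ if infinitely many connected simple $d$-regular graphs have no eigenvalue in $\mathcal I$. A set is \emph{gapped} if it is contained in a spectral gap set. Different applications call for gaps in different places. A gap just below $d$ is the defining property of expanders (see Hoory, Linial and Wigderson \cite{HLW}), while gaps around $0$ and at the bottom of the spectrum matter in chemistry and in the design of resonator lattices (see Koll\'ar and Sarnak \cite{KS}).

Koll\'ar and Sarnak asked which gaps can be prescribed for cubic graphs, and found that large sets cannot be gapped. By a theorem of Fekete \cite{Fek}, the part of $[-3,3]$ left over by a spectral gap set has logarithmic capacity at least $1$. They also showed that $(-1,1)$ and $(-2,0)$ are maximal gap intervals. These two intervals are very rigid: Guo and Royle \cite{GR1,GR2} classified the cubic graphs avoiding each of them, and found only three infinite families in all.

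In the other direction, the main theorem of \cite{KS} says that every single point of $[-3,3)$ is gapped, even by planar graphs. Mim \cite{Mim} recently proved that every single point of $[-d,d)$ is gapped by $d$-regular expanders, for each $d\geq3$. Both proofs cover the interval by the gaps of a few special families, with no control over which points are gapped by the same family. It is natural to ask how large a set can be and still be gapped wherever it is placed. As far as we know, this has not been settled even for finite sets.

Our main theorem shows that, away from the integers, the threshold is Hausdorff dimension one.

\begin{theorem}\label{main}
Let $d\geq3$ and let $F\subseteq[-d,d)$ be a compact set of Hausdorff dimension less than $1$. Suppose that each integer has a neighbourhood whose intersection with $F$ has dimension $0$ or is empty. Then there are an open set $\mathcal I\supseteq F$ and an infinite family of connected $d$-regular expanders with no eigenvalues in $\mathcal I$.
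\end{theorem}

When this conclusion holds we say that $F$ is \emph{gapped by expanders}.

\begin{corollary}\label{cor}
Let $d\geq3$. The following sets are gapped by $d$-regular expanders:
\begin{enumerate}
\item[(a)] every finite or countable compact subset of $[-d,d)$;
\item[(b)] every compact subset of $(-d,d)\setminus\Z$ of dimension less than $1$;
\item[(c)] for each $n$, the set of all algebraic integers other than $d$ that have degree at most $n$ and all their conjugates in $[-d,d]$.
\end{enumerate}
\end{corollary}

Parts (a) and (b) are special cases of the theorem, and the set in (c) is finite.

The bound on the dimension cannot be relaxed, even for nowhere dense sets. The rationals in $[-d,d]$ lie in an open set $U$ all of whose compact subsets have capacity less than $1$. The compact set $F=[-d,d]\setminus U$ is nowhere dense and contains no integer. By Fekete's theorem, the graphs avoiding a fixed neighbourhood of $F$ have only finitely many distinct eigenvalues between them. They therefore have bounded diameter, and so $F$ is not gapped. We do not know whether the condition at the integers in Theorem~\ref{main} is needed.

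We also prove a uniform statement, which has no condition at the integers.

\begin{theorem}\label{uniform}
For $d\geq3$ and $\eta>0$ there are $\sigma,\beta>0$ with the following property. If $I_1,\dots,I_n\subseteq[-d,d-\eta]$ are closed intervals with $\sum_j|I_j|^\sigma\leq\beta$, then their union is gapped by $d$-regular expanders.
\end{theorem}

Thus any $n$ points of $[-d,d-\eta]$ can be given simultaneous gaps whose width is only polynomially small in $n$.

Opening gaps by inserting a fixed gadget throughout a graph is a known device, used by Schenker and Aizenman \cite{SA} and in \cite{KS,Mim}. The difficulty here is that the gadget must be designed for $F$, and an unweighted regular graph has no continuous parameter to adjust. We draw on the theory of the one-dimensional Anderson--Bernoulli model, which has the same feature (see Carmona, Klein and Martinelli \cite{CKM}). What is needed is a H\"older estimate with exponent greater than the dimension of $F$. For that model the exponent is small at strong disorder \cite{ST}, and Bourgain \cite{Bou} showed that it approaches $1$ at weak disorder. Our disorder cannot be made weak, and the main new step is to reach exponents close to $1$ by other means.

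Section~\ref{sec:overview} outlines the proof and fixes notation. Section~\ref{sec:graphs} describes the graphs and reduces the problem to one about $2\times2$ matrices. Section~\ref{sec:random} contains the probabilistic tools, and Section~\ref{sec:opaque} applies them, treating each kind of point in turn. We finish with some open questions.

\section{Overview}\label{sec:overview}

The proof has an easy half and a hard half. In the easy half we associate a family of expanders with a word $w$ in a finite alphabet. These graphs avoid a given number whenever certain coefficients of a product of transfer matrices, one for each letter of $w$, are large.

The hard half is to find one word that works at every point of $F$. Roughly, a random word fails on an interval of length $\delta$ with probability $\delta^s$ per position, for some exponent $s$. A local lemma then produces a good word provided that $s$ exceeds the dimension of $F$. Furstenberg's theorem gives some $s>0$, which is enough in dimension zero. To bring $s$ close to $1$ we insert long runs of a single letter, with random lengths. Where the matrix of this letter is elliptic, a run acts almost like a uniformly random rotation. Where it is hyperbolic, we separate the runs by a word obtained by induction.

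For a non-zero $x\in\R^2$ we write $\hat x=x/\|x\|$, and $x^\perp$ is $x$ turned through a right angle. The rotation through $\theta$ is $R(\theta)$. The lines through the origin form a circle of length $\pi$, on which
\[
\Delta(x,x')=|\det(\hat x,\hat x')|
\]
is a metric. Note that $|\langle\hat x,\hat y\rangle|=\Delta(x,y^\perp)$ and $\Delta(x,x')\leq\|x-x'\|/\|x\|$. If $g\in\SL$ and $x,x'$ are unit vectors, then $\|g^{-1}\|=\|g\|$, $\|g^{-1}x\|=\|g^Tx^\perp\|$ and
\begin{equation}\label{eq:dist}
\Delta(gx,gx')=\frac{\Delta(x,x')}{\|gx\|\,\|gx'\|}.
\end{equation}
So the map induced by $g$ on the circle of lines has derivative $\|gx\|^{-2}$. In particular,
\begin{equation}\label{eq:mean}
\frac1\pi\int_0^\pi\|gR(\phi)x\|^{-2}\,d\phi=1.
\end{equation}

A matrix $g\in\SL$ is \emph{elliptic} if $|\tr g|<2$ and \emph{hyperbolic} if $|\tr g|>2$. A subgroup of $\SL$ is \emph{non-elementary} if it is unbounded and preserves no finite non-empty set of lines. For an unbounded group it is enough to rule out sets of one or two lines, because only $\pm I$ fix three lines. A probability distribution is non-elementary if the group generated by its support is. Given a distribution, $\Pi_n=g_n\cdots g_1$ denotes a product of $n$ independent samples.

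We use the following form of Furstenberg's theorem \cite{Fur}; see also \cite[Part A, Chapters II and III]{BL}.

\begin{theorem}\label{furst}
For a compactly supported non-elementary distribution on $\SL$, the quantity $\frac1n\Ex\log\|\Pi_nx\|$ converges to a positive constant, uniformly over unit vectors $x$.
\end{theorem}

\section{The graphs}\label{sec:graphs}

In this section we construct the graphs and give a criterion for them to avoid a set.

Let $\Gamma=\Z_2^d\times\Z_3^2$, and put
\[
B=\{e_1,\dots,e_d,e_1+e_2\}\subseteq\Z_2^d,\qquad H=\{(1,0),(0,1),(1,1),(1,2)\}\subseteq\Z_3^2,
\]
where $e_1,\dots,e_d$ is the standard basis. Fix a set $\Sigma$ of $d-3$ non-zero elements of $\Z_2^d\setminus B$. Our \emph{letters} are $S_b$ for $b\in B$ and $D_h$ for $h\in H$. Words are read from right to left.

Let $w$ be a word and let $Y$ be a connected bipartite cubic graph, with colour classes called left and right. Form $Y_w$ by subdividing every edge of $Y$. Starting from the left end of the edge and reading $w$, we insert one vertex for each letter $S_b$ and two consecutive vertices for each letter $D_h$. The graph $G(Y,w)$ has vertex set $V(Y_w)\times\Gamma$ and, for each $\gamma\in\Gamma$, the edges
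\begin{itemize}
\item $(p,\gamma)\sim(p',\gamma\pm h)$, if $p,p'$ are the two vertices of a letter $D_h$;
\item $(p,\gamma)\sim(p',\gamma)$, for every other edge $pp'$ of $Y_w$;
\item $(p,\gamma)\sim(p,\gamma+b)$, if $p$ is the vertex of a letter $S_b$;
\item $(p,\gamma)\sim(p,\gamma+z)$, for every $p$ and every $z\in\Sigma$.
\end{itemize}
This graph is simple and $d$-regular. Bipartite cubic expanders exist (see, for example, \cite{MSS}), and we use them for $Y$.

\begin{lemma}\label{expand}
If $w$ contains every letter and $Y$ runs through a family of expanders, then the graphs $G(Y,w)$ are connected and form a family of expanders.
\end{lemma}

\begin{proof}
For an edge $e$ of $Y$, let $G_e$ be the subgraph induced by the vertices over the subdivided edge $e$, including its ends. It has bounded size, and it is connected because $B\cup H$ generates $\Gamma$. Suppose that a set $U$ of vertices has $k$ boundary edges. All but at most $3k$ of the graphs $G_e$ lie wholly inside or wholly outside $U$, and adjacent edges of $Y$ cannot give one of each kind. The line graphs of the graphs $Y$ are expanders, so one of the two kinds occurs only $O(k)$ times. Hence $U$ or its complement has $O(k)$ vertices.
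\end{proof}

The adjacency matrix of $G(Y,w)$ commutes with $\Gamma$. It is therefore similar to the direct sum, over the characters $\chi$ of $\Gamma$, of matrices $A_\chi+\mu_\chi I$. Here $\mu_\chi=\sum_{z\in\Sigma}\chi(z)$ is an integer and $A_\chi$ is a weighted adjacency matrix of $Y_w$. The edge inside a letter $D_h$ has weight $a=\chi(h)+\chi(-h)\in\{2,-1\}$, all other edges have weight $1$, and the vertex of a letter $S_b$ has diagonal entry $\chi(b)=\pm1$. The eigenvalues of $A_\chi$ lie in $[-3,3]$.

Suppose that $A_\chi\psi=E\psi$. To an edge $pp'$ of $Y_w$ that is not inside a letter, with $p'$ to the right of $p$, assign the column vector $(\psi(p'),\psi(p))$. Crossing a letter multiplies this vector by
\begin{equation}\label{eq:letters}
g_{S_b}=\begin{pmatrix}E-\chi(b)&-1\\1&0\end{pmatrix}
\qquad\text{or}\qquad
g_{D_h}=\frac1a\begin{pmatrix}E^2-a^2&-E\\E&-1\end{pmatrix}.
\end{equation}
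Let $g_w\in\SL$ be the product corresponding to $w$. We regard it as a function on
\[
\mathcal P=\{(\chi,E):-3\leq E\leq3\}\setminus\{(1,3)\},
\]
where $1$ is the trivial character. This is a disjoint union of finitely many intervals, which we think of as lying apart from one another on the real line. For a compact set $F\subseteq[-d,d)$ put
\[
\Omega(F)=\{(\chi,E):-3\leq E\leq3,\ E+\mu_\chi\in F\}.
\]
Since $\mu_1=d-3$, this is a compact subset of $\mathcal P$.

Call a compact set $\Omega\subseteq\mathcal P$ \emph{opaque} if, for every $M$ and every finite set $\mathcal X$ of Lipschitz maps $\Omega\to\R^2\setminus\{0\}$, there is a word $w$ such that
\begin{equation}\label{eq:goal}
|\langle y,g_wx\rangle|\geq M\quad\text{on $\Omega$, for all }x,y\in\mathcal X.
\end{equation}

Fix a word $w_0$ containing every letter, and let $\mathcal X_0$ consist of the four maps $(1,0)$, $(E,-3)$, $g_{w_0}(1,0)$ and $g_{w_0}(E,3)$.

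\begin{lemma}\label{criterion}
If some word satisfies \eqref{eq:goal} with $\Omega=\Omega(F)$, $\mathcal X=\mathcal X_0$ and $M=4$, then $F$ is gapped by expanders. In particular, this holds if $\Omega(F)$ is opaque.
\end{lemma}

\begin{proof}
Let $w'$ be such a word, put $w=w'w_0$ and write $g_w=(g_{ij})$. On $\Omega(F)$ we have
\begin{equation}\label{eq:three}
g_{11}\neq0,\qquad|Eg_{11}+3g_{12}|>3,\qquad|Eg_{11}-3g_{21}|>3.
\end{equation}
Suppose that \eqref{eq:three} holds at $(\chi,E)$ and that $A_\chi\psi=E\psi$. Consider an edge of $Y$ with left end $u$ and right end $v$. Since $\det g_w=1$, the values of $\psi$ at the first and last inserted vertices are
\[
\frac{\psi(v)-g_{12}\psi(u)}{g_{11}}\qquad\text{and}\qquad\frac{g_{21}\psi(v)+\psi(u)}{g_{11}}.
\]
The eigenvalue equations at the left and right vertices of $Y$ become
\[
(Eg_{11}+3g_{12})\psi(u)=\sum_{v\sim u}\psi(v),\qquad(Eg_{11}-3g_{21})\psi(v)=\sum_{u\sim v}\psi(u),
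\]
with sums over neighbours in $Y$. Looking at a vertex of $Y$ where $|\psi|$ is largest shows that $\psi$ vanishes on $V(Y)$, and hence everywhere.

So every eigenvalue of $G(Y,w)$ has the form $E+\mu_\chi$, where $|E|\leq3$ and \eqref{eq:three} fails at $(\chi,E)$. These numbers form a compact set that is disjoint from $F$ and does not depend on $Y$. Now apply Lemma~\ref{expand}.
\end{proof}

We need two further facts about the letters.

\begin{lemma}\label{nonel}
At every point of $\mathcal P$, the matrices of the letters generate a non-elementary group.
\end{lemma}

\begin{proof}
One of $\chi(e_1)$, $\chi(e_2)$ and $\chi(e_1+e_2)$ equals $1$, and $\chi(h)=1$ for some $h\in H$. So the matrices include
\[
S=\begin{pmatrix}E-1&-1\\1&0\end{pmatrix}\qquad\text{and}\qquad D=\frac12\begin{pmatrix}E^2-4&-E\\E&-1\end{pmatrix}.
\]
Suppose first that $E\neq3$. The complex eigenvectors of $S$ are the multiples of $(z,1)$ with $z+z^{-1}=E-1$. Such a vector is an eigenvector of $D$ only if $E(z+z^{-1})=E^2-3$, which forces $E=3$. Thus $S$ and $D$ have no common complex eigenvector, so the group is unbounded and fixes no line.

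If it preserves a pair of lines, then $S$ or $D$ swaps them, and a matrix that swaps two lines has trace zero. If $S$ swaps them then $E=1$. In this case $\tr D=-2$ and $D\neq-I$, so $D$ preserves no pair of lines. Otherwise both $D$ and $SD$ swap them. Then $\tr D=0$ gives $E^2=5$, and so $2\tr(SD)=(E-1)(E^2-4)-2E=-E-1\neq0$, a contradiction.

Now suppose that $E=3$, so that $\chi\neq1$. The powers of $S$ are unbounded, and the only finite non-empty set of lines that $S$ preserves is the single line through $(1,1)$. Some letter has $\chi(b)=-1$ or $a=-1$, and by \eqref{eq:letters} its matrix moves this line.
\end{proof}

\begin{lemma}\label{hyp}
If $\Omega$ is opaque, then there is a word $P$ such that $g_P$ is hyperbolic at every point of $\Omega$.
\end{lemma}

\begin{proof}
Let $J=\operatorname{diag}(1,-1)$. The map $g\mapsto g^*=Jg^TJ$ reverses products and fixes the matrices \eqref{eq:letters}, so $g_w^*$ is the matrix of the reverse of $w$. Expanding both sides shows that, for $g\in\SL$,
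\[
\tr(g^*g)=2+\langle(1,-1),g(1,1)\rangle\,\langle(1,1),g(1,-1)\rangle.
\]
Choose $w$ so that both inner products have absolute value at least $3$ on $\Omega$ when $g=g_w$. Then take $P$ to be the concatenation of $w$ with its reverse.
\end{proof}

\section{Random words}\label{sec:random}

In this section we show how a moment bound for random products yields a single word that works on many short intervals at once.

\subsection{Regular distributions}

Let $0<s<1$, $c>0$ and $C\geq1$. A distribution on $\SL$ is \emph{$(s,c,C)$-regular} if it is supported on matrices of norm at most $C$ and
\[
\Ex\|\Pi_nx\|^{-2s}\leq Ce^{-cn},\qquad\Ex\|\Pi_n^Tx\|^{-2s}\leq Ce^{-cn}
\]
for all $n\geq0$ and all unit vectors $x$. The definition is symmetric under transposition. The next two lemmas are versions of classical estimates of Le Page and Guivarc'h (see \cite{BL}). We include proofs because the uniformity matters.

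\begin{lemma}\label{compact}
Let $\mathcal M$ be a weakly compact set of non-elementary distributions, all supported in one bounded set. For every sufficiently small $s>0$ there are $c$ and $C$ such that all members of $\mathcal M$ are $(s,c,C)$-regular.
\end{lemma}

\begin{proof}
By Theorem~\ref{furst}, each member has an $n$ such that $\Ex\log\|\Pi_nx\|>1$ for all unit $x$. This condition is open in the distribution and passes to multiples of $n$. By compactness one value $n_0$ serves for all of $\mathcal M$. As $\log\|\Pi_{n_0}x\|$ is uniformly bounded, Taylor's theorem gives $\Ex\|\Pi_{n_0}x\|^{-2s}\leq1-s$ for small $s$. Iterating gives the first bound. The transposed distributions are also non-elementary, which gives the second.
\end{proof}

\begin{lemma}\label{holder}
For an $(s,c,C)$-regular distribution, unit vectors $x,y$, and $r>0$ with $e^{-cn}\leq r^2$,
\[
\Pr\bigl(|\langle y,\Pi_nx\rangle|\leq r\|\Pi_nx\|\bigr)=O(r^s),
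\]
where the implied constant depends only on $s$, $c$ and $C$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. By \eqref{eq:dist} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:contract}
\Ex\,\Delta(\Pi_mz,\Pi_mz')^s\leq Ce^{-cm}\Delta(z,z')^s
\end{equation}
for all $z,z'$ and $m$, and the same holds for $\Pi_m^{-1}$. Let $x'$ be an independent, uniformly random direction, and let $J$ be the arc of lines $z$ with $\Delta(z,y^\perp)\leq2r$. If the event in the lemma occurs, then $\Delta(\Pi_nx,\Pi_nx')>r$ or $\Pi_nx'\in J$. By \eqref{eq:contract} the first alternative has probability at most $Ce^{-cn}r^{-s}\leq Cr^s$.

The second has probability $\Ex|J_n|/\pi$, where $J_m=g_{n-m+1}^{-1}\cdots g_n^{-1}J$. Let $\Delta_m$ be the distance between the ends of $J_m$, so that $\Ex\Delta_m^s=O(r^se^{-cm})$. Each step multiplies the length of an arc by at most $C^2$. So at the first $m$ with $|J_m|>C^{-2}$, if there is one, we have $|J_m|\leq1$ and hence $\Delta_m>C^{-2}/2$. Summing over $m$, this happens with probability $O(r^s)$. If there is no such $m$, then $|J_n|\leq2\Delta_n\leq2\Delta_n^s$. Thus $\Ex|J_n|=O(r^s)$.
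\end{proof}

\subsection{Tests}

Let $\mathcal A$ be a finite probability space, whose elements we call \emph{symbols}. A \emph{test} consists of a map $g:\mathcal A\to\SL$, two unit vectors $x,y$, a \emph{size} $\delta\in(0,1)$, and parameters $(s,c,C)$ for which the distribution of $g$ is regular. A sequence $a_1,\dots,a_n$ of symbols \emph{passes} the test with margin $M$ if
\[
|\langle y',g'(a_n)\cdots g'(a_1)x'\rangle|\geq M
\]
for all unit vectors $x',y'$ within $\delta$ of $x,y$, and all maps $g':\mathcal A\to\SL$ with $\|g'(a)-g(a)\|\leq\delta$ for every $a$.

The proof of the next lemma uses a sequential form of the Lov\'asz local lemma, in the manner of Peres and Schlag \cite{PS}.

\begin{lemma}\label{tests}
There is a function $K(s,c,C)$ with the following property. Let $0<\varepsilon\leq1$, and define the \emph{weight} of a test to be $K(s,c,C)\,\delta^{s-4\varepsilon/c}$. Suppose that we have finitely many tests, each with $\varepsilon\leq c/4$, of total weight at most $\varepsilon/2$. Then for every $M$ there are arbitrarily long sequences that pass all the tests with margin $M$.
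\end{lemma}

\begin{proof}
We build the sequence $a_1,\dots,a_N,b_N,\dots,b_1$ from both ends, choosing $a_m$ and $b_m$ independently at random in round $m$. Let $\mathcal F_m$ denote the outcome of the first $m$ rounds. Consider one test; implied constants will depend only on its parameters $s,c,C$. Put
\[
x_m=g(a_m)\cdots g(a_1)x,\qquad y_m=g(b_m)^T\cdots g(b_1)^Ty,
\]
and define $x'_m,y'_m$ in the same way from $g',x',y'$. The quantity to be bounded below is $|\langle y'_N,x'_N\rangle|$.

Let $\rho=c/4$. Choose $\eta\in(0,1)$ with $3C^3\eta\leq1-e^{-\rho/2}$, and put $\eta'=\eta(1-e^{-\rho})$. Taking $K\geq1/\eta'$ ensures that $\delta\leq\eta'$. For $0\leq j\leq m\leq N$ let
\[
U_{jm}=e^{\rho(m-j)}\frac{\|x_j\|^2}{\|x_m\|^2},\qquad V_{jm}=e^{\rho(m-j)}\frac{\|y_j\|^2}{\|y_m\|^2}.
\]
By regularity, $\Ex(U_{jm}^s\mid\mathcal F_j)\leq Ce^{-(c-\rho)(m-j)}$, and likewise for $V_{jm}$. Let $\ell=\lceil\rho^{-1}\log(1/\delta)\rceil$, assume that $N\geq\ell$, and put
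\[
U^*=\sum_{j=N-\ell}^NU_{jN},\qquad V^*=\sum_{j=N-\ell}^NV_{jN}.
\]
Both sums are at least $1$, and their $s$-th moments given $\mathcal F_{N-\ell}$ are $O(1)$.

\emph{The bad events.} For $j<m$, there is a bad event starting at $j$ and ending at $m$, namely
\[
\delta\max(U_{jm},V_{jm})>\eta'e^{-\rho(m-j)}.
\]
By Markov's inequality its probability given $\mathcal F_j$ is $O(\delta^se^{-c(m-j)/2})$. There is one more bad event, starting at $N-\ell$ and ending at $N$, namely
\[
|\langle\hat x_N,\hat y_N\rangle|\leq5C\delta\max(U^*,V^*).
\]
Given $\mathcal F_{N-\ell}$ and all the $a_i$, we may apply Lemma~\ref{holder} to the last $\ell$ of the $b_i$ with $r=5C\delta U^*$. Averaging over the $a_i$, and then exchanging the roles of $a$ and $b$, shows that this event has probability $O(\delta^s)$ given $\mathcal F_{N-\ell}$.

\emph{If no bad event occurs, the test is passed.} In this case $\delta\sum_{j\leq m}U_{jm}\leq\eta$ for every $m$. We claim that
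\begin{equation}\label{eq:shadow}
\Delta(x'_m,x_m)\leq C\delta\sum_{j\leq m}U_{jm}\qquad\text{and}\qquad\|x'_m\|\geq e^{-\rho m/2}\|x_m\|.
\end{equation}
This is clear for $m=0$. Suppose it holds for $m-1$. Then $z=\hat x_{m-1}$ and $z'=\pm\hat x'_{m-1}$ are within $2C\eta$ of each other, for a suitable sign. Write $g=g(a_m)$ and $g'=g'(a_m)$. Since $\|gz\|\geq1/C$, the choice of $\eta$ makes both $\|gz'\|$ and $\|g'z'\|$ at least $e^{-\rho/2}\|gz\|$. This gives the second inequality for $m$. The first follows from
\[
\Delta(g'z',gz)\leq\Delta(gz',gz)+\Delta(g'z',gz')\leq e^{\rho}\|gz\|^{-2}\Delta(z',z)+C\delta,
\]
where we have used \eqref{eq:dist}.

Now $\delta\sum_{j<N-\ell}U_{jN}\leq\eta e^{-\rho\ell}\leq\delta$, so \eqref{eq:shadow} gives $\Delta(x'_N,x_N)\leq2C\delta U^*$. The bound on $U_{0N}$ gives $\|x_N\|\geq\delta^{1/2}e^{\rho N}$, and hence $\|x'_N\|\geq\delta^{1/2}e^{\rho N/2}$. The same estimates hold for $y$, with $V^*$ in place of $U^*$. As the last bad event does not occur, $|\langle\hat x'_N,\hat y'_N\rangle|\geq\delta$. Therefore $|\langle y'_N,x'_N\rangle|\geq\delta^2e^{\rho N}$, which exceeds $M$ for large $N$.

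\emph{All bad events can be avoided.} Let $p_m$ be the probability that no bad event of any test, ending at or before $m$, occurs. Thus $p_0=1$. We show by induction that $p_m\geq e^{-\varepsilon}p_{m-1}$.

Suppose that a bad event starts at $j$, ends at $m$, and has probability at most $q$ given $\mathcal F_j$. The probability that it occurs while no bad event ending before $m$ does is at most $qp_j\leq qe^{\varepsilon(m-j)}p_{m-1}$. Summing over the events of one test that end at $m$ gives at most
\[
O\Bigl(\delta^s\sum_{k\geq1}e^{(\varepsilon-c/2)k}+\delta^se^{\varepsilon\ell}\Bigr)p_{m-1}\leq K\delta^{s-4\varepsilon/c}p_{m-1}
\]
for a suitable $K$. Summing over the tests, $p_m\geq(1-\varepsilon/2)p_{m-1}\geq e^{-\varepsilon}p_{m-1}$. Hence $p_N>0$.
\end{proof}

\section{The opaque sets}\label{sec:opaque}

Most of this section is devoted to the following way of enlarging an opaque set. Note that the empty set is opaque.

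\begin{proposition}\label{step}
Let $\Omega',\Omega''\subseteq\mathcal P$ be compact. Suppose that $\Omega'$ is opaque and that $P$ is a word with $g_P$ hyperbolic on $\Omega'$. Then $\Omega'\cup\Omega''$ is opaque if either
\begin{enumerate}
\item[(a)] $\Omega''$ has dimension $0$; or
\item[(b)] $\Omega''$ has dimension less than $1$, $P$ is a single letter, and $g_P$ is elliptic on $\Omega''$.
\end{enumerate}
\end{proposition}

Fix $M$ and a finite set $\mathcal X$ of Lipschitz maps $\Omega'\cup\Omega''\to\R^2\setminus\{0\}$. Let $\mathcal U$ consist of all the letters together with the empty word $\emptyset$. We look for a word of the form
\begin{equation}\label{eq:form}
w=(u_nWP^{t_n})\cdots(u_1WP^{t_1})\,W,\qquad u_i\in\mathcal U,\quad T<t_i\leq2T.
\end{equation}
The word $W$ is chosen first and the integer $T$ second. The pairs $(u_i,t_i)$ are then supplied by Lemma~\ref{tests}, with symbols $(u,t)$ distributed uniformly.

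\subsection{Hyperbolic points}

In this subsection we choose $W$ so that the points of $\Omega'$ need no further attention.

\begin{lemma}\label{cone}
There are a word $W$ and an integer $T_0$ such that, if $T\geq T_0$ and $n$ is large, then every word \eqref{eq:form} satisfies \eqref{eq:goal} on $\Omega'$.
\end{lemma}

\begin{proof}
On $\Omega'$, let $\kappa$ be the eigenvalue of $g_P$ with $|\kappa|>1$. Let $v$ and $v^*$ be corresponding eigenvectors of $g_P$ and $g_P^T$, with $\langle v^*,v\rangle=1$. They can be chosen analytic near $\Omega'$, and so Lipschitz on it. Since $\Omega'$ is opaque, there is a word $W$ such that
\[
\langle v^*,g_Wx\rangle,\qquad\langle g_u^Tv^*,g_Wv\rangle,\qquad\langle g_u^Ty,g_Wv\rangle
\]
have no zeros on $\Omega'$, for all $x,y\in\mathcal X$ and $u\in\mathcal U$.

By compactness there is $\eta>0$ such that $|\langle v^*,g_ug_Wz\rangle|$ and $|\langle y,g_ug_Wz\rangle|$ are at least $\eta\|z\|$ for all $z$ in the cone $\mathcal K=\{z:\Delta(z,v)\leq\eta\}$. As $t\to\infty$, the matrix $\kappa^{-t}g_P^t$ converges uniformly to the projection $z\mapsto\langle v^*,z\rangle v$. So for large $t$ the vector $g_P^tg_Wx$ lies in $\mathcal K$ and has norm at least $1$. Also $g_P^tg_ug_W$ maps $\mathcal K$ into itself and at least doubles norms there. It follows that $|\langle y,g_wx\rangle|\geq\eta2^{n-1}$.
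\end{proof}

\subsection{Dimension zero}\label{sec:zero}

In this subsection we prove Proposition~\ref{step}(a).

Take $T=T_0$, and at each point of $\Omega''$ let $g(u,t)=g_ug_Wg_P^t$. Since $g(u,t)g(\emptyset,t)^{-1}=g_u$, Lemma~\ref{nonel} shows that these distributions are non-elementary. By Lemma~\ref{compact} they are all $(s,c,C)$-regular, for some common parameters. Choose $\varepsilon\leq\min(1,c/4)$ so that $\sigma=s-4\varepsilon/c$ is positive.

The matrices $g(u,t)$, and the unit vectors in the directions of $g_Wx$ and $y$, are Lipschitz on $\Omega''$ with some constant $L$. Since $\sigma$ exceeds the dimension of the compact set $\Omega''$, we can cover it by finitely many intervals $I$ with $\sum|I|^\sigma$ as small as we please. For each $I$ and each pair $x,y\in\mathcal X$, form a test of size $L|I|$ from the matrices and unit vectors at one point of $I\cap\Omega''$. A suitable cover makes the total weight at most $\varepsilon/4$.

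A sequence that passes these tests with a large enough margin gives a word \eqref{eq:form} satisfying \eqref{eq:goal} on $\Omega''$. Lemma~\ref{tests} provides arbitrarily long such sequences, and Lemma~\ref{cone} deals with $\Omega'$. \qed

\subsection{Elliptic points}

In this subsection we prove Proposition~\ref{step}(b). The key is that runs of random length give an approximate version of \eqref{eq:mean}, except very near a finite set of angles. Let $\Theta(q_0)$ be the set of all numbers $\pi p/q$ with $p\in\Z$ and $1\leq q\leq q_0$.

\begin{lemma}\label{rotate}
Given $\Lambda\geq1$ and $\zeta>0$, there is an integer $q_0$ such that for every $\delta_0>0$ there are $T_1$ and $C'$ with the following property. Let $T\geq T_1$ and let $\theta$ be at distance at least $\delta_0/T$ from $\Theta(q_0)$. Let $g=kR(t\theta)$, where $t$ is uniform on the integers in $(T,2T]$ and $k\in\SL$ is an independent random matrix with $\|k\|\leq\Lambda$. Then, for all $n$ and all unit vectors $x$,
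\[
\Ex\|\Pi_nx\|^{-2}\leq C'e^{\zeta n}\qquad\text{and}\qquad\Ex\|\Pi_n^Tx\|^{-2}\leq C'e^{\zeta n}.
\]
\end{lemma}

\begin{proof}
The functions $\phi\mapsto\|kR(\phi)x\|^{-2}$ with $\|k\|\leq\Lambda$ and $\|x\|=1$ are positive, $\pi$-periodic and uniformly Lipschitz. By \eqref{eq:mean} they have mean $1$. Taking Fej\'er means, we find $q_0$ such that each of them is within $\zeta/2$ of a polynomial $\sum_{|j|\leq q_0}f_je^{2ij\phi}$ with $f_0=1$ and $|f_j|\leq1$. Put $L=2\pi q_0/\zeta$.

Suppose first that $\theta$ is at distance at least $L/T$ from $\Theta(q_0)$. For $1\leq|j|\leq q_0$ we have
\[
|\Ex e^{2ijt\theta}|\leq\frac1{T|\sin j\theta|}\leq\frac\pi{2L}.
\]
Hence $\Ex\|gx\|^{-2}\leq1+\zeta$ for all unit $x$, and iterating gives the first bound.

Otherwise $\theta=\pi p/q+\tau/T$ with $q\leq q_0$ and $\delta_0\leq|\tau|\leq L$. Choose $n_1$ with $e^{\zeta n_1}\geq2+\pi/\delta_0$. Write $\Pi_{n_1}=k'R(t\theta)$, where $k'$ is independent of the first run length $t$ and $\|k'\|\leq\Lambda^{n_1}$. Condition on $k'$ and on the residue of $t$ modulo $q$. Modulo $\pi$, the angle $t\theta$ then runs through an arithmetic progression of step $q|\tau|/T$ that fills an interval of length $|\tau|$.

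The conditional expectation of $\|k'R(t\theta)x\|^{-2}$ is thus a Riemann sum for the average of $\|k'R(\phi)x\|^{-2}$ over that interval. The error tends to $0$ uniformly as $T\to\infty$, and by \eqref{eq:mean} the average is at most $1+\pi/|\tau|$. So $\Ex\|\Pi_{n_1}x\|^{-2}\leq e^{\zeta n_1}$ for large $T$. Iterating gives the first bound, with $C'=\Lambda^{2n_1}$.

Finally, $\Pi_n^T$ is a rotation, times a product of $n-1$ independent matrices distributed as $k^TR(-t\theta)$, times an independent matrix of norm at most $\Lambda$. So the second bound follows from the first, after multiplying $C'$ by $\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}(b)]
Near $\Omega''$ we can write $g_P=QR(\theta)Q^{-1}$, with $Q\in\SL$ and $\theta$ analytic. Put $k_u=Q^{-1}g_ug_WQ$, and let $\Lambda$ bound the norms of these matrices on $\Omega''$. For a word \eqref{eq:form},
\[
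\langle y,g_wx\rangle=\bigl\langle Q^Ty,\ k_{u_n}R(t_n\theta)\cdots k_{u_1}R(t_1\theta)\,Q^{-1}g_Wx\bigr\rangle.
\]
Our tests will use the matrices $g(u,t)=k_uR(t\theta)$ and the unit vectors in the directions of $Q^{-1}g_Wx$ and $Q^Ty$. The order in which the constants are chosen is important.

\emph{Step 1: a small exponent, uniform in $T$.} Fix $\sigma$ and $s$ with $\dim\Omega''<\sigma<s<1$. Let $\mathcal M$ be the set of distributions of $k_uR$, where the point of $\Omega''$ is arbitrary, $u$ is uniform, and $R$ is an independent rotation with an arbitrary distribution. This set is weakly compact. Its members are non-elementary by Lemma~\ref{nonel}, because $(k_uR)(k_\emptyset R)^{-1}=Q^{-1}g_uQ$. By Lemma~\ref{compact} they are all $(s_0,c_0,C_0)$-regular for some $s_0<s$. In particular this applies to $g(u,t)$, whatever the value of $T$. Put
\[
\alpha=\frac{1-s}{1-s_0},\qquad c=\zeta=\frac{\alpha c_0}2.
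\]
Choose $\varepsilon\leq\min(1,c/4)$ so small that $s-4\varepsilon/c\geq\sigma$ and $s_0-4\varepsilon/c_0>0$. Let $q_0$ be given by Lemma~\ref{rotate} for $\Lambda$ and $\zeta$.

\emph{Step 2: the points near the exceptional angles.} Let $Z$ be the set of points of $\Omega''$ where $\theta\in\Theta(q_0)$. It is finite, because $2\cos\theta=\tr g_P$ is a non-constant polynomial in $E$ for each $\chi$. For each $z\in Z$ and $x,y\in\mathcal X$, form a test from the data at $z$, with parameters $(s_0,c_0,C_0)$ and size $3\Lambda\delta_0$. Neither the number of these tests nor their parameters depend on $\delta_0$ or $T$. So we can fix $\delta_0>0$ for which their total weight is at most $\varepsilon/4$.

Consider the points $\omega\in\Omega''$ at which $\theta$ is within $\delta_0/T$ of $\Theta(q_0)$. As $T\to\infty$, compactness shows that each such $\omega$ is uniformly close to some $z\in Z$, with $|\theta(\omega)-\theta(z)|\leq\delta_0/T$. Since $t\leq2T$, the matrices $g(u,t)$ at $\omega$ and at $z$ differ by at most $2\Lambda\delta_0+o(1)$, and the unit vectors differ by $o(1)$. For large $T$, the tests at $Z$ therefore cover all such points $\omega$. Fix such a $T\geq\max(T_0,T_1)$, where $T_1$ is given by Lemma~\ref{rotate}.

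\emph{Step 3: the remaining points.} Let $\Omega'''$ be the compact set of points of $\Omega''$ at which $\theta$ is at distance at least $\delta_0/T$ from $\Theta(q_0)$. We have $s=\alpha s_0+(1-\alpha)$. At these points H\"older's inequality, Step 1 and Lemma~\ref{rotate} give, for every unit vector $z$,
\[
\Ex\|\Pi_nz\|^{-2s}\leq\bigl(C_0e^{-c_0n}\bigr)^{\alpha}\bigl(C'e^{\zeta n}\bigr)^{1-\alpha}\leq Ce^{-cn}
\]
for a suitable $C$. The same holds for $\Pi_n^T$, so the distributions on $\Omega'''$ are $(s,c,C)$-regular. The constant $C$ depends on $\delta_0$ but the rate $c$ does not, which is why $\varepsilon$ could be fixed in Step 1.

Now that $T$ is fixed, the matrices $g(u,t)$ are Lipschitz on $\Omega'''$. Since $s-4\varepsilon/c\geq\sigma>\dim\Omega'''$, the covering argument of Section~\ref{sec:zero} gives tests of total weight at most $\varepsilon/4$ that cover $\Omega'''$. Apply Lemma~\ref{tests} to these tests together with those of Step 2, using a sufficiently large margin. We obtain words \eqref{eq:form} with $n$ arbitrarily large that satisfy \eqref{eq:goal} on $\Omega''$. By Lemma~\ref{cone} they also satisfy it on $\Omega'$.
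\end{proof}

\subsection{Proofs of the theorems}

We now have everything needed for the two results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $F=F_0\cup F_1$ with both parts compact, where $F_0$ has dimension $0$ or is empty, and $F_1$ contains no integer. Put $\Omega_i=\Omega(F_i)$. Then $\Omega_1$ has dimension less than $1$, and $E$ is never an integer on $\Omega_1$ because each $\mu_\chi$ is an integer.

By \eqref{eq:letters} the trace of a letter is one of
\[
E-1,\qquad E+1,\qquad(E^2-5)/2,\qquad2-E^2.
\]
Each of these equals $\pm2$ only at integers. So each letter splits $\Omega_1$ into two compact parts, on which it is respectively elliptic and hyperbolic. As in Lemma~\ref{nonel}, the first and third traces occur for every $\chi$. They are elliptic for $-1<E<3$ and for $1<|E|<3$ respectively. Hence at every point of $\Omega_1$ some letter is elliptic.

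List the letters as $P_1,\dots,P_m$, and let $\Omega^{(j)}$ be the set of points of $\Omega_1$ at which one of $P_1,\dots,P_j$ is elliptic. We show by induction that $\Omega^{(j)}$ is opaque, starting from $\Omega^{(0)}=\emptyset$. Split $\Omega^{(j)}$ into the part $\Omega'$ where $P_j$ is hyperbolic and the part $\Omega''$ where it is elliptic. The set $\Omega'$ is open and closed in the opaque set $\Omega^{(j-1)}$. Lipschitz maps on $\Omega'$ can therefore be extended by a non-zero constant, and so $\Omega'$ is opaque. By Proposition~\ref{step}(b), so is $\Omega^{(j)}$.

Thus $\Omega_1=\Omega^{(m)}$ is opaque, and by Lemma~\ref{hyp} some word is hyperbolic on it. Proposition~\ref{step}(a) now shows that $\Omega(F)=\Omega_1\cup\Omega_0$ is opaque, and Lemma~\ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
We may assume that the intervals have positive length. Take the symbols to be the letters, distributed uniformly. By Lemmas~\ref{nonel} and~\ref{compact}, the distributions at all points of the compact set $\Omega([-d,d-\eta])$ are $(s,c,C)$-regular, with parameters depending only on $d$ and $\eta$. Choose $\varepsilon\leq\min(1,c/4)$ so that $\sigma=s-4\varepsilon/c>0$.

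Let $F$ be the union of the $I_j$. Then $\Omega(F)$ is covered by at most $|\Gamma|$ translates of each $I_j$. Form a test for each translate that meets $\Omega(F)$ and each pair $x,y\in\mathcal X_0$, as in Section~\ref{sec:zero}. The total weight is at most a constant times $\sum_j|I_j|^\sigma$, where the constant depends only on $d$ and $\eta$. For small $\beta$ this is at most $\varepsilon/2$, and the result follows from Lemmas~\ref{tests} and~\ref{criterion}.
\end{proof}

\section{Conclusion}

The classifications in \cite{GR1,GR2} show that a long gap can determine a cubic graph almost completely. Theorem~\ref{main} describes the opposite extreme. Away from the integers, every compact set of dimension less than one can be gapped, whatever its shape and whichever algebraic integers it contains. By Lemma~\ref{criterion} this can be done over any connected bipartite cubic graph $Y$.

The integers enter the proof at one place only. They include all the points where a letter changes from elliptic to hyperbolic, and near such a point the conjugating matrix $Q$ is unbounded. There we have only the small exponent of Lemma~\ref{compact}. We expect that Theorem~\ref{main} holds for every compact subset of $[-d,d)$ of dimension less than one, but we have not proved this.

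Two other questions remain. The sets that we know cannot be gapped all have positive measure, so it is possible that every compact null subset of $[-d,d)$ is gapped. This would need an exponent of exactly $1$, which our argument does not give. Finally, our graphs are not planar in general, and it would be interesting to know whether Theorem~\ref{main} has an analogue for planar cubic graphs, as the theorem for a single point does.

\begin{thebibliography}{99}

\bibitem{BL} P.~Bougerol and J.~Lacroix. \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}. Birkh\"auser, Boston, 1985.

\bibitem{Bou} J.~Bourgain. On the Furstenberg measure and density of states for the Anderson--Bernoulli model at small disorder. \emph{J. Anal. Math.}, 117:273--295, 2012.

\bibitem{CKM} R.~Carmona, A.~Klein and F.~Martinelli. Anderson localization for Bernoulli and other singular potentials. \emph{Comm. Math. Phys.}, 108:41--66, 1987.

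\bibitem{Fek} M.~Fekete. \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten. \emph{Math. Z.}, 17:228--249, 1923.

\bibitem{Fur} H.~Furstenberg. Noncommuting random products. \emph{Trans. Amer. Math. Soc.}, 108:377--428, 1963.

\bibitem{GR1} K.~Guo and G.~F. Royle. Cubic graphs with no eigenvalues in the interval $(-1,1)$. arXiv:2409.02678, 2024.

\bibitem{GR2} K.~Guo and G.~F. Royle. Cubic graphs with no eigenvalues in the interval $(-2,0)$. arXiv:2506.05861, 2025.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43:439--561, 2006.

\bibitem{KS} A.~J. Koll\'ar and P.~Sarnak. Gap sets for the spectra of cubic graphs. \emph{Commun. Amer. Math. Soc.}, 1:1--38, 2021.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.}, 182:307--325, 2015.

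\bibitem{Mim} M.~Mim. Gap sets for the spectra of regular graphs and expanders. arXiv:2612.17153, 2026.

\bibitem{PS} Y.~Peres and W.~Schlag. Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation. \emph{Bull. Lond. Math. Soc.}, 42:295--300, 2010.

\bibitem{SA} J.~H. Schenker and M.~Aizenman. The creation of spectral gaps by graph decoration. \emph{Lett. Math. Phys.}, 53:253--262, 2000.

\bibitem{ST} B.~Simon and M.~Taylor. Harmonic analysis on $\mathrm{SL}(2,\R)$ and smoothness of the density of states in the one-dimensional Anderson model. \emph{Comm. Math. Phys.}, 101:1--19, 1985.

\end{thebibliography}

\end{document}
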